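\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\R}{\mathbf R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Hp}{\mathcal H_{\rm phys}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{The Induced and Klein-Gordon Products in Bianchi IX Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartle and Marolf expressed the induced (group averaging) inner product of
asymptotically free minisuperspace models through the Klein-Gordon product, and
conjectured that their formula extends to Bianchi IX cosmologies. The conjecture
is proved for the Bianchi IX model with a massless scalar field. The result holds
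for every cosmological constant, every nonzero scalar momentum, and every
self-adjoint extension of the constraint, with no approximation to the potential.
It is shown that the group average converges, that solutions have positive and
negative frequency parts at the singularity, and that the physical Hilbert space
is unitarily equivalent to the whole positive frequency space. This gives an
isomorphism of decoherence schemes in which no induced state and no positive
frequency state is discarded.
\end{abstract}
\maketitle

\section{Introduction}

A quantum theory of a closed universe needs an inner product on the solutions of
its Hamiltonian constraint $H\psi=0$. In minisuperspace there are two standard
candidates. The Klein-Gordon product $\circ_{KG}$ can be evaluated on any slice
of configuration space, but it is indefinite. The induced product $\circ_I$,
built from $\delta(H)$ \cite{RAQ}, is positive, but it depends on the spectral
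theory of an operator that is neither elliptic nor bounded below.

Hartle and Marolf \cite{HM} compared the two in order to relate different
formulations of generalized quantum mechanics. They treated models whose
potential becomes constant at past null and timelike infinity. When the future is
closed off by a barrier or a boundary condition, they found
\begin{equation}\label{HMformula}
\phi^*\circ_I\psi=\pi\left[\phi^{(+)*}\circ_{KG}\psi^{(+)}
-\phi^{(-)*}\circ_{KG}\psi^{(-)}\right],
\end{equation}
with the frequency parts defined in the far past. They noted that separable
models behave in the same way, and conjectured that (\ref{HMformula}) survives in
models as complicated as Bianchi IX. That model is neither separable nor
asymptotically free. Its potential has three exponential walls, which are present
at arbitrarily early times.

Parts of this question have arisen elsewhere. Marolf \cite{MarIX} constructed an
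induced Hilbert space for vacuum Bianchi IX in a WKB-type approximation. Wald
\cite{Wald} conjectured that positive frequency can be defined at vanishing scale
factor. Higuchi and Wald \cite{HW} observed that a scalar momentum then acts as a
mass, and worked out separable examples. Craig and Hartle \cite{CH} need such a
splitting in their generalized quantum theory of Bianchi IX. The relation between
the products was pursued by Embacher \cite{Emb}, and recently by Held and Maxfield
\cite{HeM}, who explain it through gauge fixing; see also \cite{Chen}. Rigorous
results on $(H\pm i0)^{-1}$ are available for asymptotically flat Klein-Gordon
operators \cite{LAP}, but their hypotheses exclude exponential walls. To our
knowledge, neither the frequency splitting, nor the existence of $\delta(H)$, nor
(\ref{HMformula}) has been established for the exact Bianchi IX constraint.

In this paper we establish all three when the matter is a massless scalar field.
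Classically such a field ends the mixmaster oscillations and leaves a final Kasner
epoch with positive exponents \cite{quiescent}. We prove the quantum counterpart
of this fact, and show that the amplitudes for these epochs label the physical
states. The vacuum model and nonconstant scalar potentials are not covered.

Section II describes the model and states the result. Section III constructs the
frequency splitting, and Section IV relates the two products. Section V draws the
consequence for decoherence schemes, and Section VI concludes. An estimate at
large volume is proved in the Appendix.

\section{Preliminaries}

This section fixes the constraint, the class of solutions, and the meaning of
$\delta(H)$, so that the result can be stated precisely.

\subsection{The Bianchi IX Model}

The configuration variables are the logarithmic scale factor $\alpha$, the
anisotropy $\beta\in\R^2$, and the scalar field. The scalar momentum is conserved,
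and we fix its magnitude $m>0$; the integral over it is restored in Section IVB.
The constraint of \cite{HM} is then
\begin{equation}
H=\partial_\alpha^2-\Delta+m^2+V,\qquad V=V_0+\Lambda e^{6\alpha},\qquad
3V_0=\sum_jq_j^2-2\sum_{i<j}q_iq_j .
\end{equation}
Here $\Delta$ and $\nabla$ act on $\beta$. The squared scale factors are
$q_j=e^{w_j}$, where $w_j=2\alpha+4n_j\cdot\beta$ and $n_1,n_2,n_3$ are unit
vectors with zero sum. ``Past'' and ``future'' refer to $\alpha$.

Put $S=q_1+q_2+q_3$ and $Z=e^{6\alpha}/S$. Schur's inequality gives
\begin{equation}\label{schur}
3S(V_0+3Z)=\sum_{\rm cyclic}q_1(q_1-q_2)(q_1-q_3)\ge0 .
\end{equation}
Since $3Z\le e^{4\alpha}$, we may write
\begin{equation}
V=W+c(\alpha),\qquad W=V_0+e^{4\alpha}\ge0,\qquad
c=\Lambda e^{6\alpha}-e^{4\alpha}.
\end{equation}
With a prime denoting $\partial_\alpha$, we have $W'=4W$.

The norm and product of $L^2(\R^3)$ are written $\|\cdot\|$ and
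$\la\cdot,\cdot\ra$, the latter antilinear on the left. A subscript such as
$\alpha<0$ restricts the integration, and a subscript $\beta$ means integration
over one slice. We set $p=-i\partial_\alpha$ and $|u|_s=\|(1+p^2)^{s/2}u\|$.
Constants $C$ may depend on $\Lambda$ and $m$, but never on the regulator $\ep$,
for which $|\ep|\le1$ throughout.

\subsection{Solutions and the Klein-Gordon Product}

We abbreviate $\phi^*\circ_{KG}\psi$ by
\begin{equation}\label{Q}
Q_\alpha(\phi,\psi)=i\la\phi,\psi'\ra_\beta-i\la\phi',\psi\ra_\beta,\qquad
\partial_\alpha Q_\alpha=i\la\phi,H\psi\ra_\beta-i\la H\phi,\psi\ra_\beta .
\end{equation}
Let $h(\alpha)=1-\Delta+W$, and let $\K^s$ be the space of Cauchy data with norm
\begin{equation}
\|\psi\|_{s,\alpha}^2=\|h^{s/2}\psi\|_\beta^2+\|h^{(s-1)/2}\psi'\|_\beta^2,
\qquad s=0,\tfrac12,1 .
\end{equation}
The form $Q$ puts $\K^s$ and $\K^{1-s}$ in isometric duality, and $\K^{1/2}$
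interpolates between $\K^0$ and $\K^1$. We write $\K$ for the solutions of
$H\psi=0$ with data in $\K^{1/2}$. This is the natural domain of $\circ_{KG}$.
Solutions with smooth, compactly supported data are called {\it regular}. They are
dense, and each is supported in a set $|\beta|\le|\alpha|+{\rm const}$.

Because $0\le h'\le4h$, the propagator of $\partial_\alpha^2+h$ over a time $\ell$
has norm at most $e^{2|\ell|}$ on $\K^1$. Duality and interpolation give the same
bound on $\K^0$ and $\K^{1/2}$. By Duhamel's formula, $(H-i\ep)\psi=f$ is well
posed in all three spaces for $f\in L^2$. Its propagator across a unit interval is
bounded uniformly in the region $\alpha\le0$.

For a real function $\zeta(\alpha)$, integration by parts gives
\begin{equation}\label{smear}
\int\zeta^2Q_\alpha(\phi,\psi)\,d\alpha=-2\la\zeta\phi,p\,\zeta\psi\ra .
\end{equation}
If $0\ne\zeta\in C_c^\infty(\alpha_0-1,\alpha_0)$ and $(H-i\ep)\psi=0$, then
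\begin{equation}\label{slab}
\|\zeta\psi\|_{H^s(\R^3)}\le C\|\psi\|_{s,\alpha_0},\qquad
\|\psi\|_{s,\alpha_0}\le C|\zeta\psi|_s .
\end{equation}
The first inequality is immediate for $s=0,1$ and follows for $s=1/2$ by
interpolation. The second is its dual: apply (\ref{smear}) to regular solutions of
$(H+i\ep)\phi=0$. In particular, a distributional solution that is square
integrable on a slab has data in $\K^0$. The constants are uniform under
translation of $\zeta$ and $\alpha_0$ toward the past.

Free solutions will be written
\begin{equation}\label{free}
\psi_0=\sum_\pm\int\frac{d^2k}{2\pi\sqrt{2\omega}}\,
a_\pm(k)\,e^{\pm i(k\cdot\beta-\omega\alpha)},\qquad\omega=\sqrt{k^2+m^2}.
\end{equation}
Packets move along $\beta=\alpha k/\omega$. They escape all three walls as
$\alpha\to-\infty$ when $k$ lies in
\begin{equation}
\Gamma=\{k:\ \omega+2n_j\cdot k>0,\ j=1,2,3\}.
\end{equation}
This is the set on which the three Kasner exponents are positive.

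\subsection{The Induced Product}

The operator $H$ is real and symmetric on $C_c^\infty(\R^3)$, so it has
self-adjoint extensions. Fix any one of them. For $f\in C_c^\infty(\R^3)$ the
group average is
\begin{equation}\label{delta}
\delta(H)f=\lim_{\ep\downarrow0}\int\frac{dN}{2\pi}e^{-\ep|N|}e^{iNH}f
=\lim_{\ep\downarrow0}\frac{u_\ep-u_{-\ep}}{2\pi i},\qquad
u_\ep=(H-i\ep)^{-1}f .
\end{equation}
If $\phi=\delta(H)f$ and $\psi=\delta(H)g$, then
$\phi^*\circ_I\psi=\la f,\delta(H)g\ra$. The space $\Hp$ is the completion of the
range of $\delta(H)$ in this product.

\medskip\noindent{\bf Theorem.} {\it Let $\Lambda\in\R$ and $m>0$.

(a) For each $\psi\in\K$ there are unique $a_\pm(\psi)\in L^2(\Gamma)$ whose free
solution satisfies $\|\psi-\psi_0\|_\beta\to0$ as $\alpha\to-\infty$. The map
$a=(a_+,a_-)$ is a bounded bijection of $\K$ onto
$L^2(\Gamma)\oplus L^2(\Gamma)$, and
\begin{equation}\label{Qa}
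Q(\psi,\psi)=\|a_+(\psi)\|^2-\|a_-(\psi)\|^2 .
\end{equation}
Thus $\psi=\psi^{(+)}+\psi^{(-)}$ uniquely, with $\psi^{(\pm)}\in\K$ and
$a_\mp(\psi^{(\pm)})=0$.

(b) For every self-adjoint extension of $H$, the limit (\ref{delta}) exists weakly
in $\K^{1/2}$ on each slice. The space $\Hp$ is a closed subspace of $\K$, its
elements are square integrable over $\alpha>0$, and (\ref{HMformula}) holds on it.

(c) Each of the maps $\sqrt{2\pi}\,a_\pm$ is unitary from $\Hp$ onto
$L^2(\Gamma)$.}

\section{Positive and Negative Frequency at the Singularity}

This section proves part (a). We first show that regular solutions become free,
and then that their amplitudes are controlled by the norm of $\K$. Throughout,
$\alpha_0\le0$, and constants are independent of $\alpha_0$. We use a smooth
cutoff $\chi(\alpha)$, of fixed shape, which falls from $1$ to $0$ inside
$(\alpha_0-1,\alpha_0)$ and satisfies $(\chi^2)'=-\zeta^2$ with $\zeta$ smooth.

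\subsection{Energy Estimates}

Let $E=\int\mathcal E\,d^2\beta$, where
$\mathcal E=|\phi'|^2+|\nabla\phi|^2+(W+m^2)|\phi|^2$. If $H\phi=F$, then
\begin{equation}\label{Eprime}
E'=4\|\sqrt W\phi\|_\beta^2+2\re\la\phi',F-c\phi\ra_\beta .
\end{equation}
The function $c$ is integrable at $-\infty$. For $F=\sqrt WG+F_1$, Gronwall's
inequality therefore gives
\begin{equation}\label{energy}
\sup_{\alpha\le\alpha_0}E+\|\sqrt W\phi\|^2_{\alpha<\alpha_0}\le
C\Big[E(\alpha_0)+|G|_1^2+
\Big(\int_{-\infty}^{\alpha_0}\|F_1\|_\beta\,d\alpha\Big)^2\Big].
\end{equation}
Here the term containing $G$ is absorbed after writing
$\la\phi',\sqrt WG\ra_\beta=\partial_\alpha\la\sqrt W\phi,G\ra_\beta
-\la\sqrt W\phi,G'+2G\ra_\beta$.

Now let $F=0$. Toward the future $E'\le(4+C|c|)E$, so by duality
$\|\phi(\alpha)\|_\beta\le Ce^{2(\alpha_0-\alpha)}\|\phi\|_{0,\alpha_0}$ for
$\alpha\le\alpha_0$. Interpolation with (\ref{energy}) halves the exponent, whence
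\begin{equation}\label{weighted}
\|e^{2(\alpha-\alpha_0)}\phi\|_{\alpha<\alpha_0}\le C\|\phi\|_{1/2,\alpha_0}.
\end{equation}

The potential $W$ gives no control in the corners where two walls meet. There we
use the weight $\varrho=q_iq_j=e^{4(\alpha-n_l\cdot\beta)}$, with $i,j,l$
distinct. Its gradient is null, so the energy flux is dominated by the derivative
terms in $\mathcal E$, and
\[
\partial_\alpha\int\varrho\,\mathcal E\,d^2\beta\ \ge\
4m^2\int\varrho|\phi|^2d^2\beta-C|c|\int\varrho\,\mathcal E\,d^2\beta .
\]
Hence $\|\sqrt\varrho\,\phi\|_{\alpha<0}$ is finite for regular $\phi$. Since
$S^2\le3W+4\sum_{i<j}q_iq_j$, every regular solution satisfies
\begin{equation}\label{Sphi}
\|S\phi\|_{\alpha<0}<\infty .
\end{equation}

\subsection{Regular Solutions Become Free}

We show that for each regular $\phi$ there are amplitudes supported in $\Gamma$,
with $\omega^{-1/2}a_\pm\in L^2$, such that
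\begin{equation}\label{cesaro}
\lim_{L\to\infty}\frac1L\int_{-L}^0\|\phi-\psi_0\|_\beta^2\,d\alpha=0 .
\end{equation}
The tools are smoothing estimates of Kato's type \cite{Kato66} and the
Agmon-H\"ormander seminorm \cite{AH},
\[
\|v\|_*^2=\limsup_{L\to\infty}\frac1L\int_{|x|<L}|v|^2d^3x,\qquad
x=(\alpha,\beta).
\]
Call $v$ {\it null} if $\|v\|_*=0$. Let $\A$ consist of the functions that differ
by a null function from some $1_{\alpha<0}\psi_0$ with
$\omega^{-1/2}a_\pm\in L^2$.

On $\A$ the seminorm is equivalent to $\|\omega^{-1/2}a\|$, so $\A$ is closed.
Amplitudes in $C_c^\infty$ are dense. By nonstationary phase, their free solutions
decay rapidly outside any conical neighborhood of the timelike lines
$\beta=\alpha k/\omega$, $k\in{\rm supp}\,a$. It follows that $\A$ is preserved by
orthochronous Lorentz transformations. It is also preserved by multiplication by
$1_{w_j<0}$, which restricts the amplitudes to $\omega+2n_j\cdot k>0$. Finally,
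convolution with a Schwartz function $\kappa$ preserves $\A$, and
$\|\kappa*v\|_*\le\|\kappa\|_{L^1}\|v\|_*$.

{\it One wall.} The covector $dw_j$ is spacelike, so there is a Lorentz frame
$(t,y,z)$ with $w_j=\sqrt{12}\,y$. Let $H_0=\partial_\alpha^2-\Delta+m^2$, and let
$H_0^{-1}F$ denote the solution that vanishes in the far future. Suppose that
$(1+y^2)F\in L^2$ and that $F$ vanishes for large $t$. We claim that
$H_0^{-1}F\in\A$ in each of two cases:
\begin{equation}\label{cases}
\text{(i) $\hat F$ vanishes for small $|k_y|$;}\qquad
\text{(ii) $F$ is odd in $y$.}
\end{equation}
To see this, let $v=e^{\mp i\omega t}\omega^{-1/2}f$ with $f\in L^2(\R^2)$.
Plancherel's theorem in $(t,z)$, with $\omega\,d\omega=k_y\,dk_y$, gives
\[
\int|v(t,y,z)|^2dt\,dz\le C\int|\hat f|^2\,|k_y|^{-1}d^2k .
\]
For odd $f$ the factor $|k_y|^{-1}$ is replaced by
$\sin^2(k_yy)/|k_y|\le|y|$. In either case $\|(1+y^2)^{-1}v\|\le C\|f\|$ on the
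relevant subspace. By duality the Duhamel integrals
$\int_t^\infty e^{\pm i\omega t'}\omega^{-1/2}F(t')\,dt'$ are Cauchy in
$L^2(\R^2)$ as $t\to-\infty$. This proves the claim.

{\it The sources.} Put $u=\chi\,\xi(S)\phi$, where $\xi$ is smooth, equals $1$ for
$S\le1$, and vanishes for $S\ge2$. By (\ref{Sphi}), $u-1_{\alpha<0}\phi$ is in
$L^2$, so it suffices to show $u\in\A$. Apart from compactly supported terms,
$H_0u$ is a sum of functions bounded by $CS^21_{S\le2}|\chi\phi|$ and of first
derivatives of such functions. Split these with the weights $q_j/S$. The $j$th
piece is at most $Ce^{-|w_j|}|S\chi\phi|$.

By (\ref{energy}), $u$ and its first derivatives have finite seminorm. As $\A$ is
closed, we may therefore replace $u$ by its convolution with a $C_c^\infty$
mollifier. We then have
\begin{equation}
u=\sum_ju_j,\qquad u_j=H_0^{-1}F_j,\qquad e^{|w_j|}F_j\in L^2,
\end{equation}
with all supports in a translate of the past light cone.

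{\it Localization in momentum.} For the same reason we may restrict $u$ to bounded
spacetime momentum. By a partition of unity, it is enough to find for each
momentum a $C_c^\infty$ Fourier multiplier $\Theta$, equal to $1$ nearby, with
$\Theta u\in\A$. Off the mass shell, division by the symbol of $H_0$ gives
$\Theta u\in L^2$.

Let $P_j$ be the plane $k_y=0$ of the $j$th frame. It contains the momenta that
keep pace with the $j$th wall. Two of these planes meet in the null line spanned
by $d(w_i+w_j)$, so a point of the mass shell lies on at most one. If
${\rm supp}\,\Theta$ misses $P_j$, then $\Theta u_j\in\A$ by case (i).

It remains to treat a point of the mass shell on $P_i$. Let $\mathcal R$ be the
reflection $y\to-y$ of the $i$th frame. Choose $\Theta$ invariant under
$\mathcal R$, with support missing the other two planes. Then
\[
(1-\mathcal R)\Theta u=\Theta H_0^{-1}(1-\mathcal R)F_i
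+\sum_{j\ne i}(1-\mathcal R)\Theta u_j
\]
belongs to $\A$, the first term by case (ii). By (\ref{Sphi}), $u$ is square
integrable on every half-space $y>-\ell$. Splitting the kernel of $\Theta$ at
distance $\ell$ and letting $\ell\to\infty$ shows that $1_{y>0}\Theta u$ is null.
Thus $\Theta u$ differs by a null function from
$1_{y<0}(1-\mathcal R)\Theta u$, and so lies in $\A$.

We conclude that $1_{\alpha<0}\phi\in\A$. Its amplitudes vanish outside $\Gamma$
because it is null on each set $w_j>0$. Equation (\ref{cesaro}) follows, since the
slice norms of $\phi$ and $\psi_0$ over $|\beta|>2|\alpha|$ tend to zero.

\subsection{A Commutator Identity}

Energy estimates hold in $\K^1$, while the Klein-Gordon product lives on
$\K^{1/2}$. We bridge the gap with a positive commutator of the kind studied by
Howland and Kato \cite{HK}.

Let $g$ be real on $\R$, and bounded and holomorphic in a strip wider than
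$|\im p|\le2$. Since $\sqrt W$ is $e^{2\alpha}$ times a function of $\beta$, we
have $\sqrt Wg(p)=g(p+2i)\sqrt W$. Hence, for $u\in C_c^\infty(\R^3)$,
\begin{equation}\label{HKid}
\im\la g(p)u,(H-c)u\ra=-\la\sqrt Wu,\gamma(p)\sqrt Wu\ra,\qquad
\gamma(p)=\im g(p+2i).
\end{equation}
For $g_R=\arctan(p/R)$ with $R\ge3$,
\begin{equation}\label{gamma}
\gamma_R=\frac14\ln\frac{p^2+(R+2)^2}{p^2+(R-2)^2}>0,\qquad
\gamma_3\le\frac6{1+p^2}.
\end{equation}
We shall take $g=g_3$ or $g=g_3-g_R$. These are symbols of order zero on
$|\im p|\le2$, uniformly in $R$.

Insert $u=\chi\psi$ in (\ref{HKid}). The result is
\begin{equation}\label{flux}
\la\zeta\psi,pg(p)\zeta\psi\ra=\la\sqrt Wu,\gamma(p)\sqrt Wu\ra
+\im\la g(p)u,\chi H\psi\ra
+O\big(\|e^{2(\alpha-\alpha_0)}\psi\|^2_{\alpha<\alpha_0}\big),
\end{equation}
uniformly in $R$. Indeed, the principal symbols cancel in
$\chi g(p)[\partial_\alpha^2,\chi]+i\zeta pg(p)\zeta$, so this operator has order
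zero. It remains bounded when multiplied on both sides by
$e^{-2(\alpha-\alpha_0)}$, because $e^{-2\alpha}g(p)=g(p-2i)e^{-2\alpha}$. The term
containing $c=O(e^{4\alpha})$ is bounded by the opposite shift.

\subsection{The Space of Solutions}

Let $\phi$ be regular and put $u=\chi e^{\ep\alpha}\phi$ with $\ep>0$. For bounded
continuous $F$, (\ref{cesaro}) lets us replace $\phi$ by $\psi_0$ and gives
\begin{equation}\label{abel}
\lim_{\ep\downarrow0}2\ep\la u,F(p)u\ra=
\int\frac{d^2k}{2\omega}\Big[F(-\omega)|a_+|^2+F(\omega)|a_-|^2\Big].
\end{equation}
By (\ref{energy}), $\ep|u|_1^2$ is bounded. Taking $F=\min(p^2,N)$ and
$N\to\infty$ shows that
\begin{equation}\label{ampE}
\|\omega^{1/2}a\|^2\le C\limsup_{\alpha\to-\infty}E .
\end{equation}
These two bounds extend (\ref{abel}) to $F$ of linear growth. The choice $F=-2p$,
together with (\ref{smear}), proves (\ref{Qa}) for regular solutions.

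Next apply (\ref{flux}) to $\psi=e^{\ep\alpha}\phi$ with $g=g_3$. This is allowed
because $u$, $u'$, $\sqrt Wu$ and $Hu$ lie in $L^2$. Since
$H\psi=2\ep\psi'-\ep^2\psi$, the second term on the right is
$2\ep\la u,pg_3(p)u\ra+O(\sqrt\ep)$. The first term is nonnegative. Letting
$\ep\to0$ and using (\ref{abel}), (\ref{slab}) and (\ref{weighted}), we obtain the
left half of
\begin{equation}\label{equiv}
C^{-1}\|a(\phi)\|\le\|\phi\|_{1/2,\alpha_0}\le C\|a(\phi)\|,\qquad\alpha_0\le0 .
\end{equation}
The right half follows from the left half and the polarized form of (\ref{Qa}),
because $\K^{1/2}$ is its own dual under $Q$. So $a$ extends to $\K$, is
injective, and has closed range.

To see that the range is everything, let $\psi_0$ have amplitudes
$b_\pm\in C_c^\infty(\Gamma)$. Let $\vartheta(\beta/\alpha)$ be a smooth cutoff,
supported in the open triangle $1+2n_j\cdot\beta/\alpha>0$ and equal to $1$ near
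the velocities of $\psi_0$. On its support $V$ is exponentially small as
$\alpha\to-\infty$, and where $\vartheta\ne1$ the function $\psi_0$ decays
rapidly. Therefore
$\delta_n=\int_{-\infty}^{-n}\|H(\vartheta\psi_0)\|_\beta\,d\alpha$ tends to zero.
Let $\phi_n$ be the regular solution with the data of $\vartheta\psi_0$ at
$\alpha=-n$. By (\ref{energy}),
\begin{equation}\label{cook}
E[\phi_n-\vartheta\psi_0]\le C\delta_n^2\qquad(\alpha\le-n).
\end{equation}
The argument for (\ref{ampE}), applied to this difference, gives $a(\phi_n)\to b$.
Thus $a$ is onto.

Finally, (\ref{equiv}) and (\ref{cook}) show that $\|\psi-\psi_0\|_\beta\to0$ when
$a(\psi)=b$. This extends to all of $\K$ by density, since (\ref{equiv}) bounds
$\sup_{\alpha\le0}\|\psi\|_\beta$. Part (a) is proved.

\section{Relating the Induced and Klein-Gordon Products}

We now prove parts (b) and (c). Two estimates control the regulated solutions
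$u_\ep$, one in the past and one in the future. The rest is conservation of flux.

\subsection{Normalizable Solutions in the Past and in the Future}

\noindent{\bf Lemma 1.} {\it Let $\ep\ne0$ and $\alpha_0\le0$. If
$(H-i\ep)\psi=0$ on $\alpha<\alpha_0$ and $\psi$ is square integrable there, then
\begin{equation}\label{past}
\|\psi\|^2_{1/2,\alpha_0}\le C|\ep|\,\|\psi\|^2_{\alpha<\alpha_0},
\end{equation}
with $C$ independent of $\alpha_0$. In particular $\|\psi\|_{1/2,\alpha}\to0$ as
$\alpha\to-\infty$.}

\medskip\noindent{\it Proof.} Let $F=\sqrt WG+e^{2(\alpha-\alpha_0)}G_1$, where
$G$ and $G_1$ are test functions supported in $\alpha<\alpha_0$. Take a partition
of unity $\chi_l(\alpha)$ on the scale $1/|\ep|$, and solve $H\phi_l=\chi_lF$ with
$\phi_l=0$ in the far future. By (\ref{energy}),
\[
\sum_l\sup_\alpha E[\phi_l]\le C(|G|_1^2+\|G_1\|^2).
\]
Cut off each $\phi_l$ smoothly over a length $1/|\ep|$ to the past of
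${\rm supp}\,\chi_l$, and let $\phi$ be the sum. Then $\phi$ has compact support
and $(H+i\ep)\phi=F+r$. The $l$th part of $r$ has slice norm at most
$C|\ep|\sup E[\phi_l]^{1/2}$ on an interval of length $O(1/|\ep|)$, and these
intervals have bounded overlap. Thus
$\|r\|^2\le C|\ep|(|G|_1^2+\|G_1\|^2)$. Since $\la F+r,\psi\ra=0$,
\begin{equation}\label{dual}
|\sqrt W\chi\psi|_{-1}^2+\|e^{2(\alpha-\alpha_0)}\psi\|^2_{\alpha<\alpha_0}
\le C|\ep|\,\|\psi\|^2_{\alpha<\alpha_0}.
\end{equation}

Now take $g=g_3-g_R$, for which $g=O(|p|^{-1})$ and $\gamma=O(p^{-2})$. Both sides
of (\ref{HKid}) are then continuous in the norm
$\|u\|+|Hu|_{-1}+|\sqrt Wu|_{-1}$. In this norm $u=\chi\psi$ is a limit of test
functions. To see this, first cut off $u$ slowly in the far past. Then approximate
the data of $\psi$ in $\K^0$ by regular data. The term with $\sqrt W$ converges by
the duality argument just given, which on a bounded interval of $\alpha$ involves
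$\psi$ only on a bounded interval.

Hence (\ref{flux}) holds, with $H\psi=i\ep\psi$. Since $\gamma\le\gamma_3$,
(\ref{gamma}) and (\ref{dual}) bound its right side by
$C|\ep|\|\psi\|^2_{\alpha<\alpha_0}$. As $R\to\infty$, $pg(p)$ increases to
$pg_3(p)$. So $|\zeta\psi|_{1/2}^2$ obeys the same bound, and (\ref{slab}) gives
(\ref{past}). \hfill$\square$

\medskip\noindent{\bf Lemma 2.} {\it If $(H-i\ep)\psi=0$, the data of $\psi$ lie
in $\K^{1/2}$, and $\psi$ is square integrable over $\alpha>0$, then}
\begin{equation}\label{future}
\|\psi\|_{\alpha>0}\le C\|\psi\|_{1/2,0}.
\end{equation}

\noindent{\it Proof.} The case $\Lambda\le0$ is treated in the Appendix. For
$\Lambda>0$ put $K=-\Delta+m^2+V$ and
$E_1=\|\psi'\|_\beta^2+\la\psi,K\psi\ra_\beta$. For large $\alpha$ we have
$K\ge\frac12\Lambda e^{6\alpha}$ and $0\le K'\le7K$. The modified energy
$E_2=E_1+\frac72\re\la\psi,\psi'\ra_\beta$ is then comparable to $E_1$, and
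\[
E_2'\le\big(\tfrac72+Ce^{-3\alpha}\big)E_1\le4E_2 .
\]
Therefore $\|\psi\|_\beta\le Ce^{-\alpha}\|\psi\|_{1,0}$. Also
$E_1'\ge-Ce^{-3\alpha}E_1$ for either sign of $\ep$, so by duality
$\|\psi\|_\beta\le C\|\psi\|_{0,0}$. Interpolation gives
$\|\psi\|_\beta\le Ce^{-\alpha/2}\|\psi\|_{1/2,0}$. \hfill$\square$

\subsection{The Group Average}

Let $f\in C_c^\infty$ be supported in $\alpha_0<\alpha<\alpha_1$, where
$\alpha_0\le0\le\alpha_1$. Self-adjointness gives
$\ep\|u_\ep\|^2=\im\la f,u_\ep\ra$. By Lemma 1 and the Cauchy estimates,
\begin{equation}\label{lap}
\|u_\ep\|^2_{1/2,\alpha_0}\le C|\ep|\|u_\ep\|^2\le
C\|f\|\big(\|u_\ep\|_{1/2,\alpha_0}+\|f\|\big).
\end{equation}
Thus $|\ep|\|u_\ep\|^2$ and the data of $u_\ep$ on each slice are bounded. By
Lemma 2, so is $\|u_\ep\|_{\alpha>\alpha_1}$. Every sequence $\ep\downarrow0$
therefore has a subsequence along which $u_\ep$ converges weakly, both in
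$\K^{1/2}$ and in $L^2(\alpha>\alpha_1)$, to a solution of $Hu=f$. We write
$a_\pm(u)$ for the amplitudes of the element of $\K$ that agrees with $u$ for
$\alpha<\alpha_0$. Such limits have two properties.

{\it There is no flux into the future.} By (\ref{Q}),
\[
Q_\infty(v,u)=Q_{\alpha_1}(v,u)+i\la v,Hu\ra_{\alpha>\alpha_1}
-i\la Hv,u\ra_{\alpha>\alpha_1}.
\]
This expression is continuous in each argument under the weak convergence just
described. For $u_\ep$ and $u_{\ep'}$, symmetry of the extension gives
$Q_\infty=Q_{-\infty}$, and $Q_{-\infty}=0$ by Lemma 1. Taking the two limits in
turn, we find for any two limit points $u,\tilde u$, equal or not, that
\begin{equation}\label{noflux}
Q_{\alpha_1}(\tilde u,u)=0 .
\end{equation}
No description of the extension has been needed.

{\it There is only one frequency in the past.} Take the solutions $\phi_n$ of
(\ref{cook}) with amplitudes $(b,0)$. Fix $\nu\ge m$ and put
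$\tilde\phi=e^{\ep\alpha/2\nu}\phi_n$. Then
\begin{gather*}
Q_{\alpha_0}(\tilde\phi,u_\ep)
=-i\la(H+i\ep)\tilde\phi,u_\ep\ra_{\alpha<\alpha_0},\\
(H+i\ep)\tilde\phi=\frac\ep\nu\,e^{\ep\alpha/2\nu}
\Big(\phi_n'+i\nu\phi_n+\frac{\ep}{4\nu}\phi_n\Big).
\end{gather*}
By (\ref{cook}), the upper limit of $\|\phi_n'+i\nu\phi_n\|_\beta$ at $-\infty$ is
at most $C\|(\omega-\nu)b\|+C\delta_n$. Use the bound on $\ep\|u_\ep\|^2$, let
$\ep\to0$, and then let $n\to\infty$. By (\ref{Qa}),
\[
|\la b,a_+(u)\ra|\le C\|(\omega-\nu)b\|,
\]
with $C$ locally bounded in $\nu$. This extends to all $b\in L^2(\Gamma)$ of
bounded support. Hence $a_+(u)$ has norm at most $C\delta$ on any shell
$|\omega-\nu|<\delta$. A bounded range of $\omega$ is covered by $O(1/\delta)$
shells, so summing squares and letting $\delta\to0$ gives
\begin{equation}\label{outgoing}
a_+(u)=0 .
\end{equation}

These properties determine the limit. The difference $d$ of two limit points lies
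in $\K$ and has $Q(d,d)=0$ and $a_+(d)=0$. By (\ref{Qa}) also $a_-(d)=0$, so
$d=0$. Thus $u_\ep$ has a limit $u_+$ as $\ep\downarrow0$. In the same way it has
a limit $u_-$ as $\ep\uparrow0$, with $a_-(u_-)=0$. Consequently
$\psi=\delta(H)f$ exists and lies in $\K$, and
\begin{equation}\label{amps}
2\pi i\,a_-(\psi)=a_-(u_+),\qquad 2\pi i\,a_+(\psi)=-a_+(u_-).
\end{equation}

Now integrate (\ref{Q}) for $u_+$ across the support of $f$. By (\ref{noflux}),
(\ref{outgoing}) and (\ref{Qa}), the result is
$\|a_-(u_+)\|^2=2\im\la f,u_+\ra$. The right side equals
$2\pi\la f,\delta(H)f\ra$. The same computation applies to $u_-$, and so
\begin{equation}\label{main}
\psi^*\circ_I\psi=2\pi\|a_+(\psi)\|^2=2\pi\|a_-(\psi)\|^2 .
\end{equation}
Averaging the two expressions and polarizing gives (\ref{HMformula}). By
(\ref{equiv}) the induced norm is equivalent to the norm of $\K$, so $\Hp$ is the
closure in $\K$ of the range of $\delta(H)$. Lemma 2 with $\ep=0$ shows that its
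elements are square integrable in the future. This proves (b).

For (c) it remains to show that the isometries $\sqrt{2\pi}\,a_\pm$ have dense
range. Let $\phi$ be regular and take $f=H(\chi\phi)\in C_c^\infty$. Then
$d=\chi\phi-u_+$ lies in $\K$, and $Q(d,d)=0$ by (\ref{noflux}). Therefore
\[
\|a_-(\phi)-a_-(u_+)\|=\|a_+(\phi)\| .
\]
By (a), we can choose $a(\phi)$ arbitrarily close to any $(0,b)$. Then $a_-(u_+)$
is close to $b$, and (\ref{amps}) shows that $a_-(\Hp)$ is dense. The argument for
$a_+$ is the same. This completes the proof of the theorem.

We can now restore the scalar momentum. The extension of $H-m^2$ is held fixed,
and we use test functions whose Fourier transform in the scalar field lies in
$C_c^\infty(\R^3\times(\R\setminus\{0\}))$. These are dense in $L^2(\R^4)$. The
constants in (\ref{lap}) are locally uniform in $m$, so the limit $\ep\to0$
commutes with the integral over the scalar momentum. Both products are then
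integrals of those above, and (\ref{HMformula}) holds in the four-dimensional
model.

\section{Klein-Gordon and Induced Decoherence Schemes}

In a product space scheme \cite{HM}, histories are represented by class operators
$C$ that sum to a unit alternative. Up to normalization, the decoherence
functional is
$(\phi^*\circ C'\circ\psi)(\phi^*\circ C\circ\psi)^*$. Two schemes are isomorphic
if bijections between their states and between their class operators preserve the
exhaustive sets of histories and this functional. The isomorphisms of \cite{HM}
were obtained by shrinking one of the two state spaces. The theorem lets us use
the whole of $\Hp$ on one side, and the whole positive frequency space
$\K_+=\{\psi\in\K:a_-(\psi)=0\}$ on the other. By (a), $\K_+$ is a Hilbert space
under $\circ_{KG}$. It is the space proposed by Wald \cite{Wald}.

For the induced scheme, take the class operators to be the bounded operators on
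$\Hp$. In an orthonormal basis their kernels are $\sum C_{rs}\,e_r(x)e_s^*(x')$,
and the unit alternative is $\delta(H)$. For the Klein-Gordon scheme, the unit
alternative in \cite{HM} is read off from the Feynman propagator. Let
$\Pi_+\psi=\psi^{(+)}$. Equation (\ref{amps}) says that, to the past of
${\rm supp}f$,
\begin{equation}
(H+i0)^{-1}f=-2\pi i\,\Pi_+\delta(H)f .
\end{equation}
So the unit alternative is $\Pi_+\delta(H)$ up to a constant, as it is in the
asymptotically free case with a closed future. We take the kernels
$\Pi_+C=\sum C_{rs}\,e^{(+)}_r(x)e_s^*(x')$ as class operators.

By (c), $\sigma=2\pi\Pi_+$ is a bijection of $\Hp$ onto $\K_+$. By (\ref{Qa}) and
(\ref{main}), $Q(\sigma\phi,e_r^{(+)})=\phi^*\circ_Ie_r$ and
$Q(e_s,\sigma\psi)=e_s^*\circ_I\psi$. Hence
\begin{equation}
(\sigma\phi)^*\circ_{KG}(\Pi_+C)\circ_{KG}(\sigma\psi)
=\phi^*\circ_IC\circ_I\psi .
\end{equation}
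The map $C\mapsto\Pi_+C$ is linear and injective, takes one unit alternative to
the other, and yields every bounded operator on $\K_+$. The two schemes are
therefore isomorphic. We make no claim here about which restricted path integrals
define bounded class operators.

\section{Conclusion}

The Hartle-Marolf relation does not require the potential to become constant in
the past. In the Bianchi IX model with a massless scalar field the walls persist,
but every solution in $\K$ eventually leaves them behind. A physical state is then
specified by an arbitrary square integrable amplitude for the Kasner epochs with
positive exponents. The space $L^2(\Gamma)$ of these amplitudes is independent of
$\Lambda$ and of the self-adjoint extension. Those choices show up in the unitary
map $a_-a_+^{-1}$ between the two frequency parts of a physical state.

The assumption $m>0$ was used both to control the corners and to keep the
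thresholds of different walls apart. In vacuum the classical oscillations
generically never end, and a frequency splitting of the form (\ref{free}) should
not be expected. Our arguments do not decide what replaces (\ref{HMformula})
there, or whether it holds with a nonconstant scalar potential.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\section{The future estimate for $\Lambda\le0$}

We prove Lemma 2 by constructing a positive commutator. It is a quantum version of
the Raychaudhuri inequality, with the time function tilted by the anisotropy.
Since the solution has only half a derivative, we must use a bounded function of
the commutant, as is done in Mourre theory \cite{Mourre}.

\subsection{The Commutator}

Put
\[
\theta(\beta)=\ln(Se^{-2\alpha}),\qquad T=\alpha+\theta/16,\qquad
Y=\partial_\alpha-\tfrac1{16}\nabla\theta\cdot\nabla .
\]
Then $\theta>0$, $|\nabla\theta|\le4$, and $0\le\nabla\nabla\theta\le16$. All
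derivatives of $\theta$ are bounded, and $YT\ge15/16$. From
$16\,n_i\cdot n_j=24\delta_{ij}-8$ we find
\[
\nabla\theta\cdot\nabla V_0=\frac{16}S\sum_jq_j^2(2q_j-S)-16V_0=32(V_0+3Z),
\]
and therefore
\begin{equation}
U\equiv3V-YV=V_0+6Z-3\Lambda e^{6\alpha}.
\end{equation}
By (\ref{schur}), $U$ dominates each of $|V_0|$, $Z$ and $|\Lambda|e^{6\alpha}$.
It follows that $|YU|+|Y^2U|\le CU$.

The zero-point energy in the narrow valleys of the potential (compare
\cite{Simon}) gives
\begin{equation}\label{zeropoint}
\int S|v|^2d^2\beta\le C\int\big(|\nabla v|^2+(U+1)|v|^2\big)d^2\beta .
\end{equation}
To prove this, use a partition of unity in $\beta$ with bounded gradients to
reduce to a region $q_l\le2\min(q_i,q_j)$. There $S\le2(q_i+q_j)$ and
$q_l\min(q_i,q_j)\le4Z$. The identity
$3V_0=(|q_i-q_j|-q_l)^2-4q_l\min(q_i,q_j)$ then gives $(q_i-q_j)^2\le CU$. Since
$(n_i-n_j)\cdot\nabla(q_i-q_j)=6(q_i+q_j)$, one integration by parts yields
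(\ref{zeropoint}).

Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $(-\infty,0]$ and
$\eta=0$ on $[1,\infty)$. For $n\ge1$ let $b(T)=\eta(T-n)^2e^{-5T/2}$ when
$T\ge-1$. Continue $b$ smoothly and monotonically, independently of $n$, so that
it is constant for $T\le-2$. A dot will denote $d/dT$. Define
\[
D=bY+\tfrac12{\rm div}(bY)+\tfrac32b,\qquad
e[v]=|v'|^2+|\nabla v|^2+(U+1)|v|^2 .
\]
The coefficients of $D$ are bounded with all their derivatives. These bounds, and
all constants below, are independent of $n$. For $v\in C_c^\infty$, integration by
parts gives
\begin{equation}\label{comm}
\begin{split}
2\re\la Dv,Hv\ra=\int\Big\{&-2\dot b\,|Yv|^2
+b\Big[3|\nabla v|^2-3|v'|^2
-\tfrac18\nabla\nabla\theta(\nabla\bar v,\nabla v)\Big]\\
&+(bU+d_0)|v|^2\Big\}\,d^3x ,
\end{split}
\end{equation}
where $d_0$ is bounded with all its derivatives. We have
$3|v'|^2\le4|Yv|^2+\frac34|\nabla v|^2$, and $-\dot b\ge\frac52b$ for $T\ge-1$. In
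that region the derivative terms are therefore at least
$\frac25|\dot b||Yv|^2+\frac14b|\nabla v|^2$.

To obtain positivity for $T<-1$ as well, we alter the form of $H$ in a region that
our solution will not occupy. Let $\rho(T)=Ne^{-NT}\eta(T+1)$, and define
Hermitian forms by
\[
\mathfrak h[v]=\la v,Hv\ra+\int\rho\,e[v]\,d^3x,\qquad
M[v]=2\re\mathfrak h(Dv,v)+C_0\|v\|^2 .
\]
The new term contributes $\int\big(|\dot\rho|\,b\,YT+O(\rho)\big)e[v]$ to $M$,
with an implied constant independent of $N$. On ${\rm supp}\,\rho$ we have $b\ge1$
and $|\dot\rho|\ge N\rho$, and $|\dot\rho|\ge N^2$ for $T\le-1$. Fixing $N$ and
then $C_0$ large, we obtain the two-sided bound
\begin{equation}\label{M}
M[v]\asymp\int\Big\{(b+|\dot\rho|)\,e[v]+|\dot b||Yv|^2+|v|^2\Big\}d^3x .
\end{equation}

The form $M_1(v,w)=M(Dv,w)+M(v,Dw)$ satisfies
\begin{equation}\label{M1}
|M_1(v,w)|\le CM[v]^{1/2}M[w]^{1/2}.
\end{equation}
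This follows from one more integration by parts. Differentiation along $bY$
produces terms bounded by (\ref{M}), because $|YU|+|Y^2U|\le CU$,
$|b\dot b|+|b\ddot b|\le Cb$, and $|\ddot\rho|\le C(b+|\dot\rho|)$. The term
$|\dot b||Yv|^2$ generates no transverse derivatives, because $[Y,bY]=(Yb)Y$. In
particular $M[e^{tD}v]\le e^{C|t|}M[v]$.

\subsection{Reduction to Half a Derivative}

Let $v\in C_c^\infty$ be supported in $\alpha>0$, where $\rho=0$. Put
\[
y=(r^2-D^2)^{-1}v=\frac1{2r}\int e^{-r|t|}e^{tD}v\,dt,\qquad
J(r)=r^3M[y]+rM[Dy].
\]
The support of $e^{tD}v$ grows at most linearly in $t$, and its derivatives grow
at most exponentially. So all the integrals below converge for $r\ge R$, with $R$
independent of $v$. Also $J(r)\to0$ as $r\to\infty$. From $v=r^2y-D^2y$,
\begin{equation}\label{multiplier}
2\re\la Dy,Hv\ra=2\re\mathfrak h(Dy,v)=r^2M[y]-M[Dy]+O(r^{-2}\|v\|^2).
\end{equation}
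With $z=(r^2-D^2)^{-1}y$ we have $\partial_ry=-2rz$ and
$r^2M(z,y)+M(Dz,Dy)=M[y]+M_1(Dz,y)$. Hence
\[
\frac{dJ}{dr}=-r^2M[y]+M[Dy]-4r^2\re M_1(Dz,y).
\]
The last term is $O(r^{-2}J)$, by (\ref{M1}) and $M[Dz]\le Cr^{-4}M[Dy]$. Insert
(\ref{multiplier}) and integrate from $r$ to $\infty$. For a sufficiently large
fixed $R$ the error involving $J$ can be absorbed, leaving
\begin{equation}\label{J}
J(R)\le2\sup_{r\ge R}|\la B_rv,Hv\ra|+\|v\|^2,\qquad
B_r={\rm p.v.}\!\int\frac{e^{-r|t|}}{t}\,e^{tD}dt .
\end{equation}

In the region $\alpha>0$, $T\le n$, we have
\[
b\,(S+Z)\ge e^{-5T/2}S^{5/8}Z^{3/8}\ge e^{\alpha/4},\qquad
e^{\alpha/4}|Dw|^2\le Cb\,e[w].
\]
Apply (\ref{zeropoint}) to $\sqrt b\,y$, and use $v=R^2y-D(Dy)$ with (\ref{M}) and
(\ref{J}). This gives
\begin{equation}\label{coercive}
\int_{T\le n}e^{\alpha/4}|v|^2d^3x\le
C\Big(\sup_{r\ge R}|\la B_rv,Hv\ra|+\|v\|^2\Big).
\end{equation}

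The operators $B_r$ are uniformly bounded, for large $r$, on any Hilbert space on
which $e^{tD}$ is a strongly continuous group. The bound depends only on the
growth of the group. This is the transference principle \cite{CW}, and the
argument is short. The integral over $|t|>1$ converges absolutely. The remaining
part $B$ has a kernel whose Fourier transform is bounded uniformly in $r$. For
$|t|<1$, $e^{tD}Bv$ is a convolution of that kernel with $1_{|t|<2}\,e^{tD}v$.
Plancherel's theorem then gives
$\|Bv\|^2\le C\int_{-1}^1\|e^{tD}Bv\|^2dt\le C\|v\|^2$. We use this on $L^2$, on
$H^{1/2}(\R^3)$, and on $e^{L\alpha}H^{1/2}(\R^3)$ for a fixed $L$, enlarging $R$
if necessary.

\subsection{Application to a Solution}

Let $\psi$ be as in Lemma 2, and put
$\mathcal N=\|\psi\|_{1/2,0}+\|\psi\|_{\alpha>0}$. Write its equation as
$(\partial_\alpha^2+h)\psi=(1-m^2-c+i\ep)\psi$ and regard the right side as a
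source. Duhamel's formula bounds the $H^{1/2}$ norm of $\psi$ on the unit slab at
$\alpha\ge0$ by $Ce^{8\alpha}\mathcal N$. Therefore
\[
v_n=\eta(\alpha-n-2)\,[1-\eta(\alpha-1)]\,\psi
\]
has norm at most $C\mathcal N$ in $e^{9\alpha}H^{1/2}$.

Moreover $v_n\in H^{1/2}(\R^3)$ and $Hv_n\in H^{-1/2}(\R^3)$. Cutting off slowly
in $\beta$ and then mollifying approximates both by test functions, because $H$
has constant principal coefficients. So (\ref{coercive}) holds for $v_n$.

Now $Hv_n$ is $i\ep v_n$ plus one term from each cutoff. The term from the upper
cutoff is supported in $\alpha\ge n+2$. It does not contribute, because $e^{tD}$
is the identity for $\alpha>n+1$ and so $B_rv_n$ vanishes there. The term from the
lower cutoff is supported in $1\le\alpha\le2$ and has $H^{-1/2}$ norm at most
$C\mathcal N$. Thus the right side of (\ref{coercive}) is at most $C\mathcal N^2$.
Letting $n\to\infty$,
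\begin{equation}
\int_{\alpha>2}e^{\alpha/4}|\psi|^2d^3x\le
C\big(\|\psi\|^2_{1/2,0}+\|\psi\|^2_{\alpha>0}\big).
\end{equation}
The part of the last term where $e^{\alpha/4}>2C$ and $\alpha>2$ is absorbed on
the left. The rest covers a bounded interval of $\alpha$ and is controlled by the
Cauchy data. This proves (\ref{future}).

\end{document}
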